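\documentclass{amsart}
\usepackage{amssymb,amsfonts}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem*{xrem}{Remark}
\numberwithin{equation}{section}
\newcommand{\Cdb}{\mathbb C}
\newcommand{\Rdb}{\mathbb R}
\newcommand{\Ndb}{\mathbb N}
\newcommand{\Tdb}{\mathbb T}
\newcommand{\Ddb}{\mathbb D}
\newcommand{\fS}{\mathfrak S}
\newcommand{\fr}{\mathfrak r}

\begin{document}

\title[Root equivalence in operator algebras]{Root equivalence and Pedersen equivalence in operator algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Blecher and Neal characterized Pedersen equivalence in an operator algebra by factorizations of roots together with a compactness condition, and asked whether that condition is redundant. We extend their theorem to all accretive elements and show that the answer is negative. We then determine exactly when the condition is redundant for separable $C^*$-algebras, for von Neumann algebras with separable predual, and for separable unital graded operator algebras such as tensor algebras and semicrossed products. In the remaining algebras of these classes, a single root equivalence class contains continuum many Pedersen classes.
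\end{abstract}

\maketitle

\section{Introduction and notation}

Prompted by a question left open in the comparison theory of Blecher and Neal \cite{BN}, we investigate when an equivalence between two elements of an operator algebra can be recovered from factorizations of their roots.

Positive elements $a,b$ of a $C^*$-algebra are Pedersen equivalent if $a=y^*y$ and $b=yy^*$ for some $y$ (see \cite{PedF}). Following work of Lin \cite{Lin} and of Ortega, R{\o}rdam, and Thiel \cite{ORT}, Blecher and Neal extended this relation to the set $\fS_A=\{a\in A:\|1-2a\|\le 1\}$ in any operator algebra $A$. Their main theorem on the relation, \cite[Theorem 2.2]{BN}, gives several equivalent forms of it. One says that a suitable partial isometry in $A^{**}$ conjugates $a$ to $b$. Another says that there are contractions $x_n,y_n\in A$ with
\begin{equation}\label{root}
x_ny_n=a^{1/n},\qquad y_nx_n=b^{1/n}\qquad(n\in\Ndb),
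\end{equation}
such that $(y_na)$ has a norm convergent subsequence. Omitting the last requirement gives what they call \emph{root equivalence}. They observe that the two relations agree if $A$ is finite dimensional, and ask whether they always do \cite[Remark (2) after Definition 2.3]{BN}. We know of no later progress on this question.

Call $A$ \emph{root rigid} if the two relations agree on $\fS_A$. We shall see that even the algebra of convergent sequences of $2$ by $2$ matrices is not root rigid. Our main results say which algebras are.

In Section \ref{acc} we extend \cite[Theorem 2.2]{BN} to all accretive elements, and add a module characterization. Section \ref{split} contains the basic construction: a compact set of mutually root equivalent elements, each similar to a positive element, which meets continuum many Pedersen classes. In Section \ref{cst} we prove that \emph{a separable $C^*$-algebra is root rigid iff it has continuous trace and its irreducible representations of dimension greater than one are isolated in its spectrum}. In the unital case this leaves only direct sums of a commutative and a finite dimensional algebra. In Section \ref{gr} we prove that \emph{if a separable unital operator algebra is root rigid, then the central elements of its diagonal have finite codimension in the diagonal, and the converse holds for graded algebras}. Here `central' means central in the whole algebra. Tensor algebras and semicrossed products are graded. An appendix shows that \emph{a von Neumann algebra with separable predual is root rigid iff it is finite of type I}, and gives a criterion for unital $C^*$-algebras which needs no separability.

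We do not obtain a structural characterization for nonselfadjoint algebras without a grading. For these the converse above is false, and root equivalence need not even imply Blackadar equivalence (Proposition \ref{disk}).

Section \ref{acc} adapts the arguments of \cite{BN}, using the theory of accretive elements from \cite{BR2,BO}. The use of Baire category and of Hjorth's turbulence \cite{Hj} in Section \ref{split} follows a familiar pattern. The nearest model is Lupini's theorem \cite{Lu} on automorphisms of separable $C^*$-algebras without continuous trace. Proposition \ref{disk} is built from the almost isometric function modules of Blecher and Jarosz \cite{BJ}.

Standing convention: $A$ is a norm closed subalgebra of a $C^*$-algebra $B$, with the same identity if $A$ is unital. We regard $A^{**}$ as a subalgebra of $B^{**}$, so that $A^{**}\cap B=A$. We write $1$ for the identity of $B^{**}$, and $A^1=A+\Cdb1$. The adjoint algebra is $A^\star=\{x^*:x\in A\}$, the diagonal is $\Delta(A)=A\cap A^\star$, and the center is $Z(A)$. A cai is a contractive approximate identity. See \cite{BLM} for background.

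Let $\fr_A=\{a\in A:a+a^*\ge0\}$ be the accretive elements, and let ${\rm oa}(a)$ be the closed algebra generated by $a$. We recall some standard facts (see \cite{BR1,BR2,BO,Ha}). For $a\in\fr_A$ and $\lambda>0$, the element $e_\lambda(a)=a(\lambda+a)^{-1}$ lies in $\fS_A\cap{\rm oa}(a)$, and $\|a-ae_\lambda(a)\|\le\lambda$. As $\lambda\to0$ these elements form a cai for $C^*(a)$. They converge weak* to a projection $s(a)\in A^{**}$, which is both the left and the right support of $a$, and $\overline{aA}=\{z\in A:s(a)z=z\}$. The powers
\[
a^t=\frac{\sin\pi t}{\pi}\int_0^\infty\lambda^{t-1}e_\lambda(a)\,d\lambda\qquad(0<t<1)
\]
lie in ${\rm oa}(a)$, obey the law of exponents, and have left and right support $s(a)$. As $t\to0$ we have $a^ta\to a$ and $\limsup\|a^t\|\le1$. If $a\in\fS_A$ then $a^t\in\fS_A$. For $a,b\in\fr_A$ and $y\in B^{**}$, the formulas above give
\begin{equation}\label{int}
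ya=by\quad\Longrightarrow\quad ye_\lambda(a)=e_\lambda(b)y,\quad ya^t=b^ty,\quad ys(a)=s(b)y .
\end{equation}

For $a,b\in\fr_A$ we write $a\sim_Ab$, and say that $a$ and $b$ are \emph{Pedersen equivalent via} $v$, if
\[
v\in\Delta(A^{**}),\qquad v^*v=s(a),\qquad va\in A,\qquad b=vav^* .
\]
On $\fS_A$ this is condition (iv)$'$ of \cite[Theorem 2.2]{BN}. A \emph{root sequence} for $a,b$ is a sequence of pairs $(x_n,y_n)$ in $A$ satisfying \eqref{root}, with $r_n=\max\{1,\|x_n\|,\|y_n\|\}\to1$. We write $a\approx b$ if one exists, and $a\sim_rb$ (root equivalence) if one exists with all $r_n=1$. We call $A$ \emph{strongly root rigid} if $a\approx b$ implies $a\sim_Ab$ for all $a,b\in\fr_A$. Our positive results are proved in this strong form, and our counterexamples lie in $\fS_A$. So they apply equally to the larger version of $\fS_A$ which is permitted in \cite{BN}.

Three simple lemmas will be used repeatedly.

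\begin{lemma}\label{crit}
Let $a,b\in\fr_A$, and let $v,w\in A^{**}$ be contractions with $va=bv\in A$, $wva=a$, and $bvwb=b^2$. Then $a\sim_Ab$ via $vs(a)$.
\end{lemma}

\begin{proof}
Put $p=s(a)$, $q=s(b)$, and $u=vp=qv$. The hypotheses give $wu=p$ and $uwq=q$. Thus $p=u^*w^*wu\le u^*u\le p$, and similarly $uu^*=q$. Hence $u^*=wuu^*=wq\in A^{**}$. Finally $ua=va\in A$ and $uau^*=buu^*=b$.
\end{proof}

\begin{lemma}\label{seq}
If $(x_n,y_n)$ is a root sequence for $a,b\in\fr_A$, then
\[
y_na=by_n,\qquad a^*(1-y_n^*y_n)a\to0,\qquad b(1-y_ny_n^*)b^*\to0 .
\]
There are unitaries $U_n\in M_2(B^1)$ with $U_n(a\oplus0)U_n^*\to b\oplus0$.
\end{lemma}

\begin{proof}
We have $y_na=y_n(x_ny_n)^n=by_n$. Also
\[
r_n^{-2}(a^{1/n}a)^*(a^{1/n}a)\le a^*y_n^*y_na\le r_n^2a^*a ,
\]
which gives the first limit. The second is similar. Now take
\[
U_n=\begin{bmatrix}c_n&-(1-c_nc_n^*)^{1/2}\\(1-c_n^*c_n)^{1/2}&c_n^*\end{bmatrix},\qquad c_n=y_n/r_n .
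\]
The only possibly nonzero entries of $U_n(a\oplus0)-(b\oplus0)U_n$ are $(1-c_n^*c_n)^{1/2}a$ and $b(1-c_nc_n^*)^{1/2}$, and these tend to $0$.
\end{proof}

\begin{lemma}\label{sim}
Let $a\in\frac12\fS_A$. Suppose that $b=T_maT_m^{-1}$ for invertibles $T_m\in A^1$ with $\|T_m\|\to1$ and $\|T_m^{-1}\|\to1$. Then $b\in\frac12\fS_A$ and $a\sim_rb$.
\end{lemma}

\begin{proof}
We have $\|1-4b\|\le\|T_m\|\|T_m^{-1}\|\to1$. Since $2a\in\fS_A$, we have $\|a^t\|\le2^{-t}$. So for fixed $n$ and large $m$, the elements $x_n=a^{1/(2n)}T_m^{-1}$ and $y_n=T_ma^{1/(2n)}$ are contractions. They satisfy \eqref{root} by \eqref{int}.
\end{proof}

\section{Pedersen equivalence of accretive elements}\label{acc}

\begin{theorem}\label{main}
Let $a,b\in\fr_A$ and $0<t<1$. TFAE:
\begin{enumerate}
\item[(i)] $a\sim_Ab$.
\item[(ii)] There are $x,y\in A$ with $a=xy$, $b=yx$, and $|y|=|a^t|$.
\item[(iii)] There is an isometric right $A$-module isomorphism $\Phi:\overline{aA}\to\overline{bA}$ with $\Phi(az)=b\Phi(z)$ for all $z\in\overline{aA}$.
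\item[(iv)] There is a root sequence for $a,b$ such that $(y_na)$ has a norm convergent subsequence.
\end{enumerate}
If $a\sim_Ab$ via $v$, then $va=bv$, $vv^*=s(b)$, and $av^*\in A$. In {\rm (iv)}, one may choose $v$ so that $va$ is the limit of the subsequence.
\end{theorem}

\begin{proof}
Put $p=s(a)$ and $q=s(b)$, and let $a\sim_Ab$ via $v$. Then $bv=vap=va$, so $v=vp=qv$. Since $b=vv^*b$, we get $vv^*=q$. Clearly $v\,{\rm oa}(a)\subset A$. Hence
\[
av^*=\lim_{\lambda\to0}a\,(ve_\lambda(a))^*\in B\cap A^{**}=A ,
\]
and so ${\rm oa}(a)v^*\subset A$. In particular $b\sim_Aa$ via $v^*$.

(i) $\Rightarrow$ (ii), (iii), (iv) \ For (ii) take $x=a^{1-t}v^*$ and $y=va^t$. For (iii) take $\Phi(z)=vz$, whose inverse is multiplication by $v^*$. For (iv) take $x_n=a^{1/(2n)}v^*$ and $y_n=va^{1/(2n)}$. The required identities follow from \eqref{int}, and $y_na\to va$.

(ii) $\Rightarrow$ (i) \ Comparing polar decompositions, $y=va^t$ for some $v\in B^{**}$ with $v^*v=p$. Then $va=ya^{1-t}\in A$, so $v$, the weak* limit of $ve_\lambda(a)$, is in $A^{**}$. From $xva^t=a$ we get $xv=a^{1-t}$, whence $bv=yxv=va$. Thus $v=qv$. As $b=va^tx$, we have $vv^*=q$, and so $b=vav^*$. Finally $av^*=a^txq\in A^{**}$. Hence $e_\lambda(a)v^*\in A^{**}$, and in the limit $v^*\in A^{**}$.

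(iii) $\Rightarrow$ (i) \ Let $v$ and $w$ be weak* cluster points of $\Phi(e_\lambda(a))$ and $\Phi^{-1}(e_\lambda(b))$, as $\lambda\to0$. For $z\in\overline{aA}$ we have $\Phi(z)=\lim\Phi(e_\lambda(a))z=vz$. Similarly $\Phi^{-1}$ is multiplication by $w$. Hence $va\in A$, $wva=a$, and $vwb=b$. Also $va=\lim\Phi(ae_\lambda(a))=\lim b\Phi(e_\lambda(a))=bv$. Apply Lemma \ref{crit}.

(iv) $\Rightarrow$ (i) \ Take a subnet of the subsequence along which $y_n\to v$ and $x_n\to w$ weak*. Then $v,w$ are contractions, and $y_na=by_n$ converges in norm to $va=bv\in A$. So $wva=\lim x_ny_na=a$ and $bvw=\lim by_nx_n=b$. Apply Lemma \ref{crit}.
\end{proof}

The same argument replaces `completely isometric' by `isometric' in the module description of Blackadar equivalence \cite[Theorem 5.1]{BN}.

\begin{corollary}\label{black}
For $a,b\in\fr_A$, the right modules $\overline{aA}$ and $\overline{bA}$ are isometrically isomorphic iff $a\sim_Ab'$ for some $b'\in\fr_A$ with $s(b')=s(b)$.
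\end{corollary}

\begin{proof}
Since $\overline{bA}$ depends only on $s(b)$, one direction follows from the theorem. Given an isometric isomorphism, define $v,w$ as in (iii) $\Rightarrow$ (i). Then $v=qvp$, $w=pwq$, $wv=p$, and $vw=q$. As in Lemma \ref{crit}, $v^*v=p$, $vv^*=q$, and $w=v^*$. Since $va\in A$, the first paragraph of the last proof gives ${\rm oa}(a)v^*\subset A$. So $b'=(va^{1/2})(a^{1/2}v^*)\in A$ will do.
\end{proof}

\begin{corollary}\label{cpt}
If $A$ is an algebra of compact operators, then $(y_na)$ is relatively compact for every root sequence. Hence $A$ is strongly root rigid.
\end{corollary}

\begin{proof}
The element $y_na$ is within $\lambda r_n$ of $by_ne_\lambda(a)$, and the map $y\mapsto bye_\lambda(a)$ is compact.
\end{proof}

The next result explains why the problem does not arise in the classical theory.

\begin{proposition}\label{normal}
If $a,b\in\fr_B$, $a\approx b$, and $a$ is normal, then $a\sim_Bb$.
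\end{proposition}

\begin{proof}
By Lemma \ref{seq}, $b$ is normal. Let $x=x_1$ and $y=y_1$, with polar decomposition $y=v|y|$. By the Fuglede--Putnam theorem $ya^*=b^*y$, so $|y|$ commutes with $a$, and $va=bv$. From $a=xy$ and $b=yx$ we get $v^*va=av^*v=a$ and $vv^*b=b$. Also $va^*=|y^*|x^*\in B$, so $va=\lim ve_\lambda(a)^*a\in B$. Apply Lemma \ref{crit} with $w=v^*$.
\end{proof}

\section{Root classes which split}\label{split}

\begin{definition}
A \emph{triangular system} in $A$ consists of positive contractions $k_j\in\Delta(A)$ and norm one elements $z_j\in A$, for $j\in\Ndb$, such that
\[
k_ik_j=0\ \ (i\ne j),\qquad k_jz_j=z_j,\qquad z_jk_i=0\ \ (\text{all }i,j).
\]
It is \emph{dominated} if there is a positive contraction $g\in\Delta(A)$ with $gk_j=k_j$ and $z_jg=z_j$ for all $j$. This is automatic if $A$ is unital.
\end{definition}

An equivalence relation on a Polish space is \emph{classifiable by countable structures} if it is the pullback, under a Borel map, of isomorphism of countable structures in some countable language. The translation action of $c_0$ on $\Rdb^{\Ndb}$ is turbulent. By Hjorth's theorem \cite[Chapter 3]{Hj}, a Borel assignment of countable structures to points of $\Rdb^{\Ndb}$, which is constant up to isomorphism on the cosets of $c_0$, is therefore constant up to isomorphism on a comeager set.

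\begin{theorem}\label{many}
Suppose that $A$ is separable, and that $A$ or $A^\star$ contains a dominated triangular system. Then there is a compact set $\mathcal K\subset\fS_A$ such that:
\begin{enumerate}
\item[(1)] Any two elements of $\mathcal K$ are root equivalent, and each is similar in $A^1$ to a positive element.
\item[(2)] $\mathcal K$ meets continuum many Pedersen classes.
\item[(3)] The relation $\sim_A$ on $\mathcal K$ is not classifiable by countable structures.
\end{enumerate}
\end{theorem}

\begin{proof}
Taking adjoints preserves both relations, so we may assume that the system is in $A$. Note that $gz_j=z_j$, that $k_iz_j=0$ for $i\neq j$, and that $z_iz_j=z_ik_jz_j=0$. Put $\epsilon_j=4^{-j}$. For $\theta\in\Rdb^{\Ndb}$ write $\omega_j=e^{i\theta_j}$, and define
\[
m_\theta=\sum_j\epsilon_j(k_j+\epsilon_j\omega_jz_j),\qquad a_\theta=\tfrac14(g+m_\theta).
\]
The map $\theta\mapsto a_\theta$ is continuous and factors through $\Tdb^{\Ndb}$, so its range $\mathcal K$ is compact. We have $\|m_\theta\|\le\frac12$ and $(1-g)m_\theta=m_\theta(1-g)=0$. Hence $\|1-4a_\theta\|\le1$, that is, $a_\theta\in\frac12\fS_A$.

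(1) \ Let $h=g+\sum_j\epsilon_jk_j\geq 0$ and $N_\theta=\sum_j\epsilon_j\omega_jz_j$. Then $N_\theta N_{\theta'}=0$, $hz_j=(1+\epsilon_j)z_j$, and $z_jh=z_j$. So for $f\in C[0,2]$,
\begin{equation}\label{fc}
(1-N_\theta)f(h)(1+N_\theta)=f(h)+\sum_j\big(f(1+\epsilon_j)-f(1)\big)\epsilon_j\omega_jz_j .
\end{equation}
In particular $4a_\theta=(1+N_\theta)^{-1}h(1+N_\theta)$.

If $\theta'-\theta\in c_0$, then $U=\exp\big(i\sum_j(\theta_j'-\theta_j)k_j\big)$ is a unitary in $\Delta(A)^1$. It commutes with $h$, and $Uz_jU^*=e^{i(\theta'_j-\theta_j)}z_j$. Thus
\begin{equation}\label{c0}
\theta'-\theta\in c_0\quad\Longrightarrow\quad a_{\theta'}=Ua_\theta U^*\sim_Aa_\theta .
\end{equation}
For arbitrary $\theta,\theta'$, let $\theta''$ agree with $\theta'$ in the first $l$ coordinates, and with $\theta$ in the others. Then $a_{\theta''}$ is unitarily equivalent to $a_\theta$. Also $a_{\theta'}=Ta_{\theta''}T^{-1}$ with $T=1+N_{\theta''}-N_{\theta'}$, and $\|T^{\pm1}-1\|\le2\sum_{j>l}\epsilon_j$. Letting $l\to\infty$, Lemma \ref{sim} gives $a_\theta\sim_ra_{\theta'}$.

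(2) \ Fix $a\in\mathcal K$, and let $\Theta=\{\theta:a\sim_Aa_\theta\}$. For each $\theta\in\Theta$ choose $v_\theta$ implementing the equivalence. We claim that
\begin{equation}\label{sep}
\sup_j|\omega_j'-\omega_j|\le32\,\|v_{\theta'}a-v_\theta a\|\qquad(\theta,\theta'\in\Theta),
\end{equation}
where $\omega_j'=e^{i\theta_j'}$. Put $w=v_{\theta'}v_\theta^*$. Then $wP(4a_\theta)w^*=P(4a_{\theta'})$ for each polynomial $P$ without constant term. Fix $j$. Choose a real $f\in C[0,2]$ which is $1$ at $1+\epsilon_j$, and vanishes at $0$, at $1$, and at the other points $1+\epsilon_i$. Letting $P\to f$ uniformly, \eqref{fc} gives
\[
w\big(f(h)+\epsilon_j\omega_jz_j\big)w^*=f(h)+\epsilon_j\omega_j'z_j .
\]
Subtracting the adjoint equation, we find that $wdw^*=d'$, where
\[
d=\omega_jz_j-(\omega_jz_j)^*,\qquad d'=\omega_j'z_j-(\omega'_jz_j)^* .
\]
Since $gd=d$ and $g$ commutes with $m_\theta$, we have $d=4a_\theta(1+m_\theta)^{-1}d$. Now $\|(1+m_\theta)^{-1}d\|\le4$, and $wa_\theta-a_\theta=(v_{\theta'}a-v_\theta a)v_\theta^*$. Therefore
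\[
\|wd-d\|\le16\,\|v_{\theta'}a-v_\theta a\| .
\]
As $d^*=-d$, we have $\|d'-d\|\le2\|wd-d\|$. Finally $k_j(d'-d)=(\omega_j'-\omega_j)z_j$. This proves \eqref{sep}.

The elements $v_\theta a$ lie in the separable space $A$. So by \eqref{sep}, $\Theta$ is covered by countably many sets of the form
\[
\{\theta:|e^{i\theta_j}-\zeta_j|\le\tfrac12\text{ for all }j\},\qquad\zeta\in\Tdb^{\Ndb}.
\]
Each contains at most one point of $\{0,\pi\}^{\Ndb}$. So $\Theta\cap\{0,\pi\}^{\Ndb}$ is countable, and (2) follows.

(3) \ The sets just displayed are closed and nowhere dense, so each Pedersen class has meager preimage in $\Rdb^{\Ndb}$. By \eqref{c0} and Hjorth's theorem, a classification by countable structures would make one of these preimages comeager.
\end{proof}

\begin{xrem}
(1) \ Let $c$ be the algebra of convergent sequences. In $M_2(c)$, let $k_j$ and $z_j$ be the matrix units $E_{11}$ and $E_{12}$ in the $j$th coordinate. The construction gives the root equivalent pair
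\[
a(j)=\frac14\begin{bmatrix}1+4^{-j}&16^{-j}\\0&1\end{bmatrix},\qquad
b(j)=\frac14\begin{bmatrix}1+4^{-j}&(-1)^j16^{-j}\\0&1\end{bmatrix}.
\]
These are invertible, so a Pedersen equivalence would be implemented by a unitary $v=(va)a^{-1}\in M_2(c)$. But $v(j)$ would have to be a unimodular multiple of ${\rm diag}((-1)^j,1)$, and no such sequence converges.

(2) \ Weak convergence cannot replace norm convergence in Theorem \ref{main} (iv). Let $Q$ be the CAR algebra. It contains anticommuting selfadjoint unitaries $u_n$, and these tend weakly to $0$. By the proof above, applied in $M_2(c)\otimes Q$, some $a_\theta\otimes1$ is not Pedersen equivalent to $a_0\otimes1$. If $(x_n,y_n)$ is a root sequence of contractions for $a_0,a_\theta$, then $(x_n\otimes u_n,y_n\otimes u_n)$ is one for the new pair. The bounded sequence $y_na_0\otimes u_n$ is weakly null at each point of $\Ndb\cup\{\infty\}$, and hence is weakly null.
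\end{xrem}

We next show that triangular systems are hard to avoid.

\begin{lemma}\label{dich}
Let $A$ be separable, and suppose that neither $A$ nor $A^\star$ contains a triangular system. Then $D=\Delta(A)$ has a closed ideal $I$ of finite codimension with $I\subset Z(A)$. Moreover, $D$ is the direct sum of a commutative and a finite dimensional $C^*$-algebra.
\end{lemma}

\begin{proof}
Let $C=C_0(X)$ be a maximal abelian $*$-subalgebra of $D$. Then $X^+=X\cup\{\infty\}$ is compact and metrizable, and $C(X^+)$ acts unitally on both sides of $A$. Call a pair $(s,t)$ of distinct points of $X^+$ an \emph{edge} if $fAf'\ne0$ whenever $f,f'\in C(X^+)$ and $f(s)f'(t)\ne0$. Supports of functions will mean closed supports. We first observe:

\smallskip
$(*)$ \ If $f,f'$ have disjoint supports, and ${\rm supp}\,f\times{\rm supp}\,f'$ contains no edge, then $fAf'=0$.
\smallskip

\noindent Indeed, each point of this compact product has a neighborhood $U\times V$ such that $\phi A\psi=0$ for all $\phi$ supported in $U$ and $\psi$ supported in $V$. Now use partitions of unity to split $f$ and $f'$ into functions whose supports have sufficiently small diameter.

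Suppose that there are infinitely many edges $(s_j,t_j)$, no two sharing a point. Pass to a subsequence along which $(s_j)$ and $(t_j)$ converge, and discard the edges containing $\infty$ or one of the two limits. The remaining points $s_j,t_j$ have mutually disjoint open neighborhoods $U_j,V_j\subset X$. Choose $0\le k_j\le1$ supported in $U_j$ and equal to $1$ near $s_j$. Choose $f_j$ with $f_j(s_j)=1$ and $k_jf_j=f_j$, and choose $f_j'$ supported in $V_j$ with $f_j'(t_j)=1$. Any norm one elements $z_j\in f_jAf_j'$ then give a triangular system, a contradiction.

So some finite set $F$ containing $\infty$ meets every edge. Suppose that there are still infinitely many edges. Passing to $A^\star$ reverses the edges. So we may assume that there are edges $(s_j,t)$ with $t\in F$ fixed and the $s_j\notin F$ distinct. After passing to a subsequence, the $s_j$ have disjoint open neighborhoods $U_j\subset X\setminus F$. Choose $k_j,f_j$ as before, and choose $f_j'$ with $f_j'(t)=1$ and $f_j'k_j=0$. Let $z_j\in f_jAf_j'$ have norm one. Then $z_jk_j=0$, and for $i\ne j$ we have $z_jk_i\in k_jAk_i=0$ by $(*)$. This is again a triangular system.

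Thus there are only finitely many edges. Let $I\subset C$ consist of the functions vanishing at all their endpoints. Take a real $f\in I$ and $x\in A$. By $(*)$, $\phi(f)x\psi(f)=0$ whenever $\phi,\psi\in C(\Rdb)$ have disjoint supports. So the spectral measure $P$ of $f$ satisfies $P(K)xP(L)=0$ for disjoint compact sets $K,L$. By regularity, each $P(K)$ commutes with $x$. Hence $I\subset Z(A)$.

For $f\in I$, $d\in D$, and $f'\in C$, centrality of $f'f$ and $f$ gives $f'(fd)=(fd)f'$. So $ID\subset C$ by maximality. Since every element of $I$ is a product of two others, $I$ is an ideal of $D$. Also $f[d,d']=[fd,d']=0$, so $I$ is orthogonal to the commutator ideal $J$ of $D$. If $d$ commutes with $C$ modulo $I$, then $[d,C]\subset I\cap J=0$, and so $d\in C$. Thus the finite dimensional algebra $C/I$ is maximal abelian in $D/I$, which forces $D/I$ to be finite dimensional. Finally $J$ embeds in $D/I$. So $J$ is a finite dimensional direct summand of $D$, and $D/J$ is commutative.
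\end{proof}

\section{Separable $C^*$-algebras}\label{cst}

Recall that $B$ has \emph{continuous trace} if its spectrum $\hat B$ is Hausdorff, and for each $\rho\in\hat B$ there is $f\in B_+$ such that $\pi(f)$ is a rank one projection for all $\pi$ near $\rho$. In that case $\pi(B)=K(H_\pi)$ for each $\pi\in\hat B$, and $\pi\mapsto\|\pi(x)\|$ is in $C_0(\hat B)$ for each $x\in B$. See \cite[Chapters 3 and 4]{Dix}.

\begin{theorem}\label{cstar}
For a separable $C^*$-algebra $B$, TFAE:
\begin{enumerate}
\item[(i)] $B$ is root rigid.
\item[(ii)] $B$ is strongly root rigid.
\item[(iii)] $B$ contains no dominated triangular system.
\item[(iv)] $B$ has continuous trace, and every irreducible representation of dimension greater than one is an isolated point of $\hat B$.
\end{enumerate}
If these fail, then the conclusions of Theorem {\rm\ref{many}} hold for $B$.
\end{theorem}

\begin{proof}
Clearly (ii) implies (i). Theorem \ref{many} gives (i) $\Rightarrow$ (iii) and the last assertion.

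(iii) $\Rightarrow$ (iv) \ Let $h\in B$ be strictly positive, and let $B_n$ be the hereditary subalgebra generated by $(h-\frac1n)_+$. These increase and have dense union. The element $\min(nh,1)\in B$ acts as an identity on $B_n$, so it dominates any triangular system in $B_n$. By Lemma \ref{dich}, each $B_n$ is therefore the direct sum of a commutative and a finite dimensional algebra. In particular $B_n$ satisfies (iv).

Restriction to $\overline{\pi(B_n)H_\pi}$ is a homeomorphism from the open set $X_n=\{\pi\in\hat B:\pi(B_n)\ne0\}$ onto $\hat B_n$ (see \cite[Section 4.1]{Ped}). The $X_n$ increase and cover $\hat B$. Hence $\hat B$ is Hausdorff, and the local rank one projections for the $B_n$ serve also for $B$. If $\dim\pi>1$, then $\dim\overline{\pi(B_n)H_\pi}>1$ for large $n$. So $\pi$ is isolated in $X_n$, and hence in $\hat B$.

(iv) $\Rightarrow$ (ii) \ Let $X_0$ be the set of isolated points of $\hat B$. The corresponding ideal $J$ is the $c_0$-sum of the $K(H_\pi)$ for $\pi\in X_0$, and $B/J$ is commutative. Let $a\approx b$. Since $a=x_1y_1$ and $b=y_1x_1$, we have $a+J=b+J$.

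For $\pi\in X_0$, Corollary \ref{cpt} gives $v_\pi\in B(H_\pi)$ with $v_\pi^*v_\pi=s(\pi(a))$ and $v_\pi\pi(a)v_\pi^*=\pi(b)$. Multiply $v_\pi$ by a unimodular scalar so as to minimize
\[
\delta(\pi)=\|v_\pi\pi(a)-\pi(a)\| .
\]
We claim that $\delta\in c_0(X_0)$. If not, then $\delta\ge\eta>0$ on an infinite set $Y\subset X_0$. On $Y$ we have $\|\pi(a)\|\ge\eta/2$, so $Y$ has an accumulation point $\rho\notin X_0$. Then $\rho(a)=\rho(b)$ is a nonzero scalar $\mu$. Choose $f\in B_+$ with $\pi(f)$ a rank one projection near $\rho$. As $\pi\to\rho$ in $Y$,
\[
\|\pi(a)-\mu\pi(f)\|\to0,\qquad\|\pi(b)-\mu\pi(f)\|\to0 .
\]
Hence $\|v_\pi\pi(f)v_\pi^*-\pi(f)\|\to0$. If $\xi_\pi$ is a unit vector in the range of $\pi(f)$, it follows that $|\langle v_\pi\xi_\pi,\xi_\pi\rangle|\to1$. So $\|\zeta_\pi v_\pi\pi(f)-\pi(f)\|\to0$ for suitable $\zeta_\pi\in\Tdb$. By minimality $\delta(\pi)\to0$, a contradiction.

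Now put
\[
v=(v_\pi)\oplus s(a+J)\ \in\ \prod_{\pi\in X_0}B(H_\pi)\oplus(B/J)^{**}=B^{**}.
\]
Then $v^*v=s(a)$ and $vav^*=b$. The claim says that $va-a\in J$. So $va\in B$, and $a\sim_Bb$.
\end{proof}

\begin{corollary}
A separable unital $C^*$-algebra is root rigid iff it is the direct sum of a commutative and a finite dimensional algebra. A separable simple $C^*$-algebra is root rigid iff it is isomorphic to $K(H)$ for some Hilbert space $H$.
\end{corollary}

\begin{proof}
Both types of algebra satisfy (iv). Conversely, in the unital case use (iii) and Lemma \ref{dich}. In the simple case use (iv).
\end{proof}

\begin{xrem}
The nonunital case does contain further examples. The algebra of sequences in $M_2$ which converge to a multiple of $E_{11}$ satisfies (iv), but is not a direct sum of a commutative algebra and an algebra of compact operators.
\end{xrem}

\section{Graded operator algebras}\label{gr}

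We call $A$ \emph{graded} if it generates a $C^*$-algebra $B$ carrying a point-norm continuous action $\gamma$ of $\Tdb$, which leaves $A$ invariant, and whose Fourier coefficients $x^{(k)}=\int_{\Tdb}\bar\zeta^k\gamma_\zeta(x)\,d\zeta$ satisfy
\[
x^{(k)}=0\ \ (k<0),\qquad x^{(0)}\in\Delta(A)\qquad(x\in A).
\]
Every $C^*$-algebra is graded by the trivial action. The disk algebra $A(\Ddb)$, semicrossed products \cite{Pe}, and tensor algebras of $C^*$-correspondences \cite{MS} are graded by their gauge actions. If $A$ is graded, so is $M_n(A)$.

Write $E(x)=x^{(0)}$ for $x\in B$. An element is the norm limit of the Ces\`aro means of its Fourier series. On $A$ we have $(xy)^{(l)}=\sum_{k=0}^lx^{(k)}y^{(l-k)}$, so $E$ is a homomorphism from $A$ onto $\Delta(A)$, and it fixes $\Delta(A)$. We shall also use Bessel's inequalities: finite partial sums of $\sum_kx^{(k)*}x^{(k)}$ and $\sum_kx^{(k)}x^{(k)*}$ are dominated by $E(x^*x)$ and $E(xx^*)$ respectively.

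\begin{lemma}\label{four}
Let $A$ be graded, and let $(x_n,y_n)$ be a root sequence for $a,b\in\fr_A$. Put $\alpha=E(a)$, $\beta=E(b)$, $\xi_n=E(x_n)$, and $\eta_n=E(y_n)$. Then $(\xi_n,\eta_n)$ is a root sequence for $\alpha,\beta$ in $\Delta(A)$. For each $l\ge0$ we have $a^{(l)}\in\overline{\alpha A}\cap\overline{A\alpha}$, $b^{(l)}\in\overline{\beta A}\cap\overline{A\beta}$, and
\begin{equation}\label{coef}
\eta_na^{(l)}-b^{(l)}\eta_n\to0 .
\end{equation}
\end{lemma}

\begin{proof}
The first assertion holds because $E$ is contractive, positive, and multiplicative on $A$. Let $c=e_1(a)$. From $\|1-2c\|\le1$ we get $cc^*\le{\rm Re}\,c$. Since $a=c(1+a)$,
\[
a^{(l)}a^{(l)*}\le E(aa^*)\le\|1+a\|^2\,{\rm Re}\,e_1(\alpha).
\]
The right side is in $C^*(\alpha)$. So $e_\lambda(\alpha)a^{(l)}\to a^{(l)}$, and $a^{(l)}\in\overline{\alpha A}$. The other three inclusions are similar.

For $k\ge1$, Bessel's inequality and Lemma \ref{seq} give
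\[
\alpha^*y_n^{(k)*}y_n^{(k)}\alpha\le\alpha^*(r_n^2-\eta_n^*\eta_n)\alpha\to0 .
\]
So $y_n^{(k)}\alpha\to0$, and similarly $\beta y_n^{(k)}\to0$. Hence $y_n^{(k)}a^{(i)}\to0$ and $b^{(i)}y_n^{(k)}\to0$ for all $i$. Comparing $l$th coefficients in $y_na=by_n$ yields \eqref{coef}.
\end{proof}

\begin{theorem}\label{graded}
Let $A$ be a separable unital operator algebra, and consider the conditions:
\begin{enumerate}
\item[(i)] $A$ is root rigid.
\item[(ii)] $\Delta(A)\cap Z(A)$ has finite codimension in $\Delta(A)$.
\item[(iii)] If $a,b\in\fr_A$ and $a\approx b$, then $b=uau^*$ for a unitary $u\in\Delta(A)$.
\end{enumerate}
Then {\rm (iii) $\Rightarrow$ (i) $\Rightarrow$ (ii)}, and if {\rm (ii)} fails then the conclusions of Theorem {\rm\ref{many}} hold. If $A$ is graded, the three conditions are equivalent.
\end{theorem}

\begin{proof}
Clearly (iii) implies (i). If (ii) fails, then $A$ or $A^\star$ contains a triangular system by Lemma \ref{dich}, and Theorem \ref{many} applies.

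(ii) $\Rightarrow$ (iii), for graded $A$. \ In a triangular system $[k_i,z_j]=\delta_{ij}z_j$, so the $k_j$ are linearly independent modulo the center. Thus neither $A$ nor $A^\star$ contains one. Let $I\subset D=\Delta(A)$ be the ideal from Lemma \ref{dich}. We use the notation of Lemma \ref{four}.

Apply Theorem \ref{main} in the finite dimensional algebra $D/I$. We get a partial isometry which extends to a unitary of $D/I$. Being an exponential, this lifts to a unitary $u\in D$. Along a subsequence, then, $\eta_n\alpha\to u\alpha$ and $u\alpha u^*=\beta$, modulo $I$. Replace $b,x_n,y_n$ by $u^*bu,\ x_nu,\ u^*y_n$. Along the subsequence we now have
\[
\eta_n\alpha\to\alpha,\qquad\beta\eta_n\to\beta\qquad\text{modulo }I ,
\]
and it suffices to prove that $a^{(l)}=b^{(l)}$ for every $l$.

Let $K$ be the closed span of $IA$, an ideal of $A$. By Lemma \ref{four}, $\eta_na^{(l)}\to a^{(l)}$ and $b^{(l)}\eta_n\to b^{(l)}$ modulo $K$. So \eqref{coef} gives $a^{(l)}-b^{(l)}\in K$.

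Next let $f\in I$. Since $f\eta_n$ is central, \eqref{coef} gives $f\eta_n(a^{(l)}-b^{(l)})\to0$. Also $f\alpha^{1/n}=\xi_nf\eta_n=f\beta^{1/n}$. Multiplying on the left by $\xi_n$, we obtain
\[
f(a^{(l)}-b^{(l)})=\lim_nf\big(\alpha^{1/n}a^{(l)}-\beta^{1/n}b^{(l)}\big)=0 .
\]
A cai for $I$ is a cai for $K$, so $a^{(l)}=b^{(l)}$.
\end{proof}

If we allow matrices, then no identity is needed.

\begin{corollary}\label{stable}
For a separable graded operator algebra $A$, TFAE:
\begin{enumerate}
\item[(i)] $M_2(A)$ is root rigid.
\item[(ii)] $M_n(A)$ is strongly root rigid for all $n$.
\item[(iii)] $\Delta(A)$ is a $c_0$-sum of algebras of the form $K(H)$.
\end{enumerate}
\end{corollary}

\begin{proof}
Put $D=\Delta(A)$. Clearly (ii) implies (i).

(i) $\Rightarrow$ (iii) \ By Theorem \ref{many}, $M_2(D)$ contains no dominated triangular system. So it satisfies Theorem \ref{cstar} (iv). It has no one dimensional representations, so its spectrum is discrete, and (iii) follows.

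(iii) $\Rightarrow$ (ii) \ The hypotheses pass to matrices, so it suffices to treat $A$ itself. Use the notation of Lemma \ref{four}. By Corollary \ref{cpt} and Theorem \ref{main}, there is $v\in D^{**}$ with $v^*v=s(\alpha)$ and $vv^*=s(\beta)$, such that $\eta_n\alpha=\beta\eta_n\to v\alpha=\beta v$ along a subsequence. By Lemma \ref{four}, $va^{(l)}=b^{(l)}v\in A$, $v^*va^{(l)}=a^{(l)}$, and $vv^*b^{(l)}=b^{(l)}$. Taking Ces\`aro means, the same relations hold for $a$ and $b$. Apply Lemma \ref{crit}.
\end{proof}

\begin{xrem}
(1) \ Let $\sigma$ be a continuous self-map of a compact metric space $X$. The diagonal of the semicrossed product $C(X)\times_\sigma\mathbb Z^+$ is $C(X)$, and $f\in C(X)$ is central iff $f\circ\sigma=f$. So this algebra is root rigid iff $\sigma$ moves only finitely many points.

(2) \ All matrix algebras over $A(\Ddb)$, or over the tensor algebra of a finite directed graph, are strongly root rigid.
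\end{xrem}

The grading cannot be omitted from Theorem \ref{graded}.

\begin{proposition}\label{disk}
There is a separable unital algebra $A\subset M_2(C(\Tdb))$ with $\Delta(A)=\Cdb p\oplus\Cdb q$, for projections $p,q$, such that:
\begin{enumerate}
\item[(1)] $p/2\sim_rq/2$, but $pA$ and $qA$ are not isometrically isomorphic right modules. Thus $p/2$ and $q/2$ are not even Blackadar equivalent.
\item[(2)] $A$ is similar to the root rigid algebra $M_2(A(\Ddb))$, by similarities with condition number arbitrarily close to $1$.
\end{enumerate}
\end{proposition}

\begin{proof}
Choose a real $\varphi\in C(\Tdb)$ which is not the real part of a function in $A(\Ddb)$, and choose polynomials $P_m$ with ${\rm Re}\,P_m\to\varphi$ uniformly. Put
\[
A=\begin{bmatrix}A(\Ddb)&e^{-\varphi}A(\Ddb)\\e^{\varphi}A(\Ddb)&A(\Ddb)\end{bmatrix},\qquad p=E_{11},\quad q=E_{22}.
\]
If $W_m={\rm diag}(1,e^{\varphi-P_m})$, then $A=W_mM_2(A(\Ddb))W_m^{-1}$ and $\|W_m^{\pm1}\|\to1$. This is (2). Lemma \ref{sim}, with $T_m=W_m(E_{12}+E_{21})W_m^{-1}$, gives $p/2\sim_rq/2$.

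Suppose that $e^\varphi f=\overline{e^{-\varphi}f'}$ with $f,f'\in A(\Ddb)$. Then $ff'=e^{2\varphi}|f|^2$ is real on $\Tdb$, and so is a constant $\kappa\ge0$. If $\kappa>0$, then $f$ is invertible, and so has a logarithm in $A(\Ddb)$. Then $\varphi=\frac12\log\kappa-{\rm Re}\log f$, contrary to our choice. So $f=f'=0$, and it follows that $\Delta(A)=\Cdb p\oplus\Cdb q$.

If $pA\cong qA$ isometrically, then Corollary \ref{black} gives $v$ with $v^*v=p$, $vv^*=q$, $v=vp\in A$, and $v^*=pv^*\in A$. There is no such $v$ in $\Delta(A)$.
\end{proof}

Left multiplication by $T_m$ is an isomorphism from $pA$ onto $qA$, with completely bounded condition number tending to $1$. So `isometric' cannot be weakened to `almost completely isometric' in Theorem \ref{main} or Corollary \ref{black}.

\section{Appendix: Unitary orbits and von Neumann algebras}

Without separability, root rigidity is tied to the closedness of unitary orbits. For normal operators in von Neumann algebras these orbits were studied by Sherman \cite{Sh}, and the nonclosed orbits used below are of a familiar kind. The link is the standard device of encoding an operator in a triangular matrix.

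\begin{lemma}\label{code}
Let $B$ be unital. For a contraction $x\in B$ put
\[
t(x)=\begin{bmatrix}0&1&x\\0&1&1\\0&0&2\end{bmatrix},\qquad a(x)=\tfrac14\big(1+\tfrac18t(x)\big)\in\tfrac12\fS_{M_3(B)} .
\]
If $x'$ is in the norm closure of the unitary orbit of $x$, then $a(x)\sim_ra(x')$. If $a(x)\sim_{M_3(B)}a(x')$, then $x$ and $x'$ are unitarily equivalent in $B$.
\end{lemma}

\begin{proof}
Since $\|t(x)\|\le4$, we have $\|1-4a(x)\|\le\frac12$. Conjugation by $1+\frac12(x'-x)E_{13}$ takes $t(x)$ to $t(x')$, and conjugation by $u\oplus u\oplus u$ takes $t(x)$ to $t(uxu^*)$. So the first assertion follows from Lemma \ref{sim}.

The elements $a(x)$ are invertible, so a Pedersen equivalence is implemented by a unitary $U\in M_3(B)$. Represent $B$ unitally and faithfully on $H$. The kernels of $t(x)$ and $t(x)(t(x)-1)$ are $H\oplus0\oplus0$ and $H\oplus H\oplus0$, independently of $x$. So $U$ maps each onto itself, and $U=u_1\oplus u_2\oplus u_3$. Comparing entries gives $u_1=u_2=u_3$ and $u_1x=x'u_1$.
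\end{proof}

\begin{theorem}\label{orb}
For any unital $C^*$-algebra $B$, TFAE:
\begin{enumerate}
\item[(i)] $M_n(B)$ is root rigid for all $n$.
\item[(ii)] $M_n(B)$ is strongly root rigid for all $n$.
\item[(iii)] All unitary orbits in $M_n(B)$ are norm closed, for all $n$.
\end{enumerate}
\end{theorem}

\begin{proof}
Clearly (ii) implies (i), and Lemma \ref{code} gives (i) $\Rightarrow$ (iii).

(iii) $\Rightarrow$ (ii) \ We may take $n=1$. If $a\approx b$, then by Lemma \ref{seq} there is a unitary $U\in M_2(B)$ with $U(a\oplus0)=(b\oplus0)U$. So $U_{11}a=bU_{11}$, $U_{21}a=0$, and $bU_{12}=0$. Hence $U_{11}^*U_{11}a=a$ and $bU_{11}U_{11}^*=b$. Apply Lemma \ref{crit}.
\end{proof}

\begin{theorem}\label{vn}
A finite von Neumann algebra of type {\rm I} is strongly root rigid. In any other von Neumann algebra with separable predual, some root equivalence class contains continuum many Pedersen classes.
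\end{theorem}

\begin{proof}
Matrix algebras over a finite type I algebra are again of that type. Such an algebra is a product of algebras $M_n(C(\Omega))$, with $\Omega$ compact and extremally disconnected. By Theorem \ref{orb}, it suffices to show that unitary orbits in $M_n(C(\Omega))$ are closed. If $x'$ is in the closure of the orbit of $x$, then the compact set
\[
\{(\omega,u)\in\Omega\times U(n):ux(\omega)u^*=x'(\omega)\}
\]
projects onto $\Omega$. By Gleason's theorem \cite{Gl}, a continuous surjection from a compact Hausdorff space onto $\Omega$ has a continuous section. This section gives the required unitary.

Any other von Neumann algebra has a nonzero central summand $M_3(N)$, with $N$ either properly infinite or of type II$_1$. By Lemma \ref{code}, it suffices to find continuum many contractions in $N$ which are approximately unitarily equivalent, but pairwise not unitarily equivalent.

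If $N$ is properly infinite, it contains $B(\ell^2)$ as a unital von Neumann subalgebra. For $t\in\Rdb$ take a diagonal operator whose set of eigenvalues is $(t+\mathbb Q)\cap[0,1]$. These operators are approximately unitarily equivalent by the Weyl--von Neumann theorem. Those belonging to different cosets of $\mathbb Q$ have different eigenvalues in any faithful normal representation of $N$.

If $N$ is of type II$_1$, it contains the hyperfinite II$_1$ factor unitally. So it contains unitaries $u,v$ with $vuv^*=\mu u$, where $\mu\in\Tdb$ is not a root of unity. The elements $\zeta u$, for $\zeta\in\Tdb$, are then approximately unitarily equivalent. Let $G$ be the group of those $\zeta$ for which $\zeta u=wuw^*$ for some unitary $w\in N$. Such a $w$ is an eigenvector of ${\rm Ad}\,u$ with eigenvalue $\bar\zeta$, in the separable space $L^2(N,\tau)$, where $\tau$ is a faithful normal tracial state. So $G$ is countable. Take one $\zeta$ from each coset of $G$.
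\end{proof}

\begin{xrem}
Separability is needed in Theorems \ref{cstar} and \ref{vn}. By the usual diagonal argument, unitary orbits are closed in the norm ultrapower of a unital $C^*$-algebra, and in the tracial ultrapower of a II$_1$ factor, with respect to a free ultrafilter on $\Ndb$. By Theorem \ref{orb}, all of these are strongly root rigid.
\end{xrem}

\end{document}
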